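\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\title[Nodal sets for generic invariant metrics]{Nodal sets and vanishing orders for generic invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

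\begin{document}

\begin{abstract}
Let a torus act effectively, but not necessarily freely, on a closed manifold, with orbit space of dimension at least two. For the generic invariant metric, we show that the vanishing order of each Laplace eigenfunction at each point exceeds the order forced by symmetry by at most one. For circle actions on orientable manifolds, we give a necessary and sufficient condition for all eigenfunctions of large weight to have, generically, exactly two nodal domains. Both results come from a jet transversality theorem for eigenfunctions with a compact symmetry group. We determine the actions of cohomogeneity at least two for which this theorem and generic irreducibility hold. They include every such action with a free orbit.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Uhlenbeck \cite{U} says that the Laplacian of a generic metric has simple spectrum, and that its nonconstant eigenfunctions are Morse functions with smooth nodal sets. Cianci, Judge, Lin and Sutton \cite[Theorem 1.1]{CJLS} treated metrics invariant under a \emph{free} torus action: generically, each real eigenspace is irreducible and each nodal set is a smooth hypersurface. Without freeness the second conclusion is false. For example, a smooth function on $\C\times\R^k$ that transforms like $z^\alpha$ under rotation vanishes to order at least $|\alpha|$ along the axis. We show that, generically, the forced order is never exceeded by more than one.

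Let $\T=(\R/2\pi\Z)^d$ act on $M$. A function $u:M\to\C$ has \emph{weight} $\alpha\in\Z^d$ if $u(\theta\cdot x)=e^{i\alpha\cdot\theta}u(x)$, and then we also say that $\Re u$ has weight $\alpha$. Let $\mu_\alpha(x)$ be the least degree of a nonzero polynomial on $T_xM$ that has weight $\alpha$ under the isotropy group of $x$. Every smooth function of weight $\alpha$ vanishes at $x$ to order at least $\mu_\alpha(x)$. We write $M^\circ$ for the union of the free orbits. `Generic' refers to a residual set of smooth invariant metrics.

\begin{thm}\label{thm:torus}
Let $\T$ act smoothly and effectively on a closed connected manifold $M$ of dimension $n\geq d+2$. For the generic invariant metric $g$:
\begin{enumerate}
\item Each real eigenspace of $\Delta_g$ is irreducible, so that each eigenfunction has a weight.
\item At each $x\in M$, each eigenfunction $\phi$ of weight $\alpha$ vanishes to order $\mu_\alpha(x)$ or $\mu_\alpha(x)+1$. In particular, $\phi^{-1}(0)$ is a smooth hypersurface near each point whose isotropy group lies in the kernel $\T_\alpha$ of $e^{i\alpha\cdot\theta}$.
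\item Each nonconstant eigenfunction of weight $\alpha$ descends to a Morse function on $M^\circ/\T_\alpha$.
\end{enumerate}
\end{thm}

For a free action $\mu_\alpha=0$, and parts (1) and (2) are the theorem of \cite{CJLS}. The bound on $n$ is sharp: when $n=d+1$ and the action is not free, the theorem fails for every metric (Remark \ref{rem:sharp}).

Control of the vanishing order also lets us count nodal domains.

\begin{thm}\label{thm:two}
Let the circle act effectively, with fixed set $F$, on a closed connected orientable manifold $M$ of dimension at least three. The following are equivalent.
\begin{enumerate}
\item A free orbit has finite order in $H_1(M\setminus F,\Z)$.
\item There exists $C$ so that, for the generic invariant metric, each eigenfunction of weight $|\alpha|>C$ has exactly two nodal domains.
\end{enumerate}
If {\rm(1)} holds and the action is free on $M\setminus F$, then one may take $C=0$.
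\end{thm}

For free actions, two-domain theorems are due to Jung and Zelditch \cite{JZ1,JZ2} and to \cite{CJLS}. The eigenfunctions in (2) have Weyl density one, because a single weight contributes only $O(\lambda^{(n-1)/2})$ eigenvalues below $\lambda$ \cite{BH,D}.

Condition (1) holds whenever $F$ has a component of codimension at least four, since a free orbit then lies in a simply connected normal sphere. For instance, take the suspension of the Hopf action on $S^{2k}$, $k\geq2$. Such actions appear in \cite{JZ2} as examples where the regularity of nodal sets breaks down. Nevertheless, generically \emph{every} non-invariant eigenfunction has exactly two nodal domains.

Theorem \ref{thm:torus} extends to compact Lie groups. The nodal sets of the functions in an eigenspace $E$ are the preimages of hyperplanes under the equivariant map $u_E:M\to E$ given by $\ip{u_E(x)}{\phi}=\phi(x)$. The equivariant substitute for transversality is the \emph{general position} of Bierstone \cite{B} and Field \cite{F}, recalled in \S\ref{sec:nodal}. Let $\mu_E(x)$ be the least order of vanishing at $x$ of a smooth equivariant map $M\to E$. In \S\ref{sec:prelim} we define \emph{admissible} actions by an algebraic condition. Every action with a free orbit is admissible.

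\begin{thm}\label{thm:group}
Let a compact Lie group $G$ act admissibly on a closed connected manifold $M$, with $\dim M/G\geq2$. For the generic invariant metric and each real eigenspace $E$ with positive eigenvalue:
\begin{enumerate}
\item $E$ is irreducible.
\item The map $u_E$ is in general position with respect to $0$, and at each $x\in M$ it vanishes to order $\mu_E(x)$ or $\mu_E(x)+1$.
\item If some orbit is free, then almost every $\phi\in E$ descends to a Morse function on $M^\circ/G_\phi$ that has zero as a regular value. Here $G_\phi$ is the stabilizer of $\phi$.
\end{enumerate}
\end{thm}

In \S\ref{sec:var} we compute how a solution of $\Delta_gu=\lambda u$ responds to a rapidly oscillating change of metric. We use this in \S\ref{sec:petri} to show that, generically, solutions with poles on finitely many orbits satisfy only trivial quadratic relations of a certain kind. In \S\ref{sec:trans} we deduce a jet transversality theorem (Theorem \ref{thm:jet}) and show that admissibility is necessary (Proposition \ref{prop:converse}). Theorems \ref{thm:torus} and \ref{thm:group} are completed in \S\ref{sec:nodal}, and Theorem \ref{thm:two} is proved in \S\ref{sec:circle}.

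Testing transversality against a Green's function is Uhlenbeck's idea. The result of \S\ref{sec:petri} is a form of Petri's condition. The strategy of proving that condition generically is due to Wendl \cite{W}. It was developed by Doan and Walpuski \cite{DW} and applied to Laplacians by Morozov and Shelukhin \cite{MS}. Those papers estimate ranks on spaces of jets, whereas we use oscillating perturbations. For the flexibility of eigenfunctions in the absence of symmetry, see \cite{ADLT}.

Irreducibility is a preliminary step here, and it has a considerable literature. For finite groups it is the theorem of \cite{MS}, which extends work of Zelditch \cite{Z}. For other groups see \cite{S,MG,BM}, and see \cite{PR} for homogeneous counterexamples. The contribution of this paper concerns the eigenfunctions themselves. We know of no earlier version of parts (2) and (3) of Theorem \ref{thm:group}, or of Theorem \ref{thm:two}, for actions that are not free.

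\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a compact Lie group acting on a closed connected $n$-manifold $M$, with principal isotropy group $H$ and $m:=\dim M/G\geq2$. We use the slice and principal orbit theorems freely \cite{Br}. If $H$ is trivial, as it is for an effective torus action, then $M^\circ$ is open and dense, and it is connected when $G$ is. Let $\Mcal^G$ be the space of invariant metrics with the $C^\infty$ topology. Our Laplacian is nonnegative.

\subsection{Eigenmaps and multipoles}
Let $V$ be a finite-dimensional real orthogonal representation, and let $C_V$ be the space of smooth equivariant maps $M\to V$. An \emph{eigenmap} is a $u\in C_V$ with $\Delta_gu=\lambda u$. It corresponds to the $G$-map $a\mapsto\ip ua$ from $V$ to the eigenspace $E_\lambda$. If $V$ and $E_\lambda$ are irreducible and $u\neq0$, then the eigenmaps with eigenvalue $\lambda$ are the maps $cu$ with $c$ in the division algebra $D:=\End_G(V)$.

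Let $O$ be a finite union of orbits. A \emph{multipole} on $O$ is a linear functional on $C_V$ that depends only on a finite jet at finitely many points of $O$. By averaging test functions over $G$, we regard it as an equivariant distribution. A \emph{defining function} for $O$ is a smooth invariant function $\rho$ that vanishes to second order on $O$ and whose Hessian is positive definite normal to $O$.

\begin{lem}\label{lem:support}
Let $w$ be a distribution supported in $O$ and let $\rho$ be a defining function. If $\rho\,(\Delta_g-\lambda)w=0$, then $w=0$.
\end{lem}

\begin{proof}
Let $I^j$ be the space of smooth functions that vanish to order at least $j$ along $O$. The operator $f\mapsto(\Delta_g-\lambda)(\rho f)$ preserves $I^j$. An element of $I^j/I^{j+1}$ is a field of homogeneous polynomials $p$ of degree $j$ on the normal spaces of $O$. The induced operator is $p\mapsto\Delta_0(qp)$, where $\Delta_0$ is the Euclidean Laplacian of the normal space and $q$ is the quadratic part of $\rho$.

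If $qp$ is harmonic, then it is orthogonal on the unit sphere to $p$, which has lower degree. Thus $\int qp^2=0$ and $p=0$. (This observation goes back to Brelot and Choquet.) So our operator is bijective on each $I^j/I^{j+1}$, and hence surjective on each $C^\infty/I^k$. The distribution $w$ annihilates its image, and it annihilates $I^k$ for large $k$. Hence $w=0$.
\end{proof}

\subsection{Admissible actions}
A \emph{chart} is an equivariant local diffeomorphism $\Psi:G/H\times U\to M$, where $U\subset\R^m$ is an open ball. Let $N$ be the normalizer of $H$, with identity component $N_0$. The \emph{section} of $\Psi$ is $y\mapsto\Psi(eH,y)$, and its \emph{sheet} is $\Psi(N_0H/H\times U)$. A sheet is a connected open subset of the fixed set $M^H$, and $N$ permutes the sheets. Fix a connected component $P$ of the union of all sheets, and let $\Gamma=\{\gamma\in N:\gamma P=P\}$. Let $M^*$ be the union of the images of all charts.

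\begin{lem}\label{lem:charts}
The set $M\setminus M^*$ lies in a finite union of submanifolds of codimension at least two. Moreover $G\cdot P=M^*$, and if $x$ and $\gamma x$ lie in $P$, then $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Principal orbits lie in charts. At a point of an orbit type stratum of codimension one, the isotropy group $K$ acts on the slice $S$ through a reflection, with kernel a principal isotropy group, say $H$. The double covering $G/H\times S\to G\times_KS$ then gives a chart. This proves the first claim, and so $M^*$ is connected and dense.

At a point of a sheet, $H$ acts trivially on the normal space of the orbit. The kernel of the slice representation lies in a conjugate of $H$, and so it equals $H$. Hence, if $x$ and $\gamma x$ both lie in sheets, then $\gamma\in N$. This gives the last claim. It also shows that the open sets $G\cdot P'$, where $P'$ is a component of the union of the sheets, are equal or disjoint. Thus $G\cdot P=M^*$.
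\end{proof}

Let $\mathfrak U_i$ be the space of $H$-invariant elements of degree at most $i$ in the enveloping algebra of $\fg$. We call the action \emph{admissible} if, as $W$ runs over the irreducible complex representations of $G$, the nonzero spaces $W^H$ are irreducible and mutually inequivalent under the joint action of $\Gamma$ and $\mathfrak U_2$.

If $H$ is trivial, then $P=M^*$ and $\Gamma=G$, so the action is admissible. It is also admissible if $G/H$ is a compact rank one symmetric space with connected isometry group $G$, since the nonzero $W^H$ are then lines with distinct Casimir eigenvalues.

\subsection{Operators in a chart}
For $i\leq2$, let $\fa_i$ be the image of $\mathfrak U_i$ in $\End(V^H)$. Let $\fa_p$ be the span of the products of such elements with total degree at most $p$, and let $\fa=\bigcup\fa_p$. Each $\fa_p$ is closed under transposition. The group $\Gamma$ normalizes $\fa$. The group $N_0$ acts on $V^H$ by elements of $\fa$, because its Lie algebra is $\mathfrak h+\fg^H$. Since $\fa_1\fa_1$ and $[\fa_1,\fa_2]$ lie in $\fa_2$,
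\begin{equation}\label{eq:filtration}
\fa_p=\operatorname{span}(\fa_2\,\fa_{p-2})+\fa_{p-1}\qquad(p\geq2).
\end{equation}

Restriction to the section identifies equivariant maps on a chart with maps $U\to V^H$. An operator on such maps has \emph{degree} at most $p$ if it is a sum of terms $c(y)\partial^\beta a$ with $c\in C^\infty(U)$, $a\in\fa_i$ and $|\beta|+i\leq p$. The invariant differential operators of order at most $i$ on $G/H$ are those induced by $\mathfrak U_i$ \cite[Ch.~II, \S4]{H}. So an invariant scalar operator of order $i\leq2$ on the chart has degree at most $i$. In particular, $\Delta_gu=\lambda u$ takes the form
\begin{equation}\label{eq:system}
\textstyle\sum g^{ij}\partial_i\partial_ju=\sum c^i\partial_iu+cu,
\end{equation}
where $(g^{ij})$ is a positive definite matrix of scalar functions and $c^i,c\in C^\infty(U,\fa)$.

\section{Variational formulas}\label{sec:var}

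Let $\lambda>0$. Define $L=L_{g,\lambda}$, which takes equivariant maps to functionals on $C_V$, by
\[
(Lu)(w)=\int_M\big(\ip{du}{dw}_g-\lambda\ip uw\big)\,d\nu_g.
\]
When $g$ is fixed we use $d\nu_g$ to identify functionals with distributions, and then $L=\Delta_g-\lambda$. The derivative of $L$ in the direction of an invariant symmetric tensor $h$ is the operator $Q_h$ with bilinear form
\begin{equation}\label{eq:Q}
Q_h(u,w)=\int_M\big(b_h(du,dw)-\lambda\tau_h\ip uw\big)\,d\nu_g,
\end{equation}
where $\tau_h=\frac12\tr_gh$ and $b_h=\tau_hg^{-1}-h^\sharp$. If $n\geq3$, then $b_h$ can be prescribed freely, and $\tau_h=\tr_gb_h/(n-2)$. If $n=2$, then $b_h$ can be any trace-free tensor and $\tau_h$ can be prescribed independently.

Let $\Pi u=\sum e_i(u)e_i$, where the $e_i$ are finitely many smooth equivariant densities, and suppose that $L+\Pi$ has an inverse $R$. Let $\Ucal\subset M$ be an invariant open set, and let $\psi$ be an invariant function on $\Ucal$ without critical points. Let $b$ be an invariant symmetric contravariant $2$-tensor with compact support in $\Ucal$ such that $b(d\psi,\cdot)=0$. Put
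\[
Bw=-\operatorname{div}(b\,dw)-\lambda\tau w,
\]
where $\tau=\tr_gb/(n-2)$ if $n\geq3$ and $\tau=0$ if $n=2$.

\begin{lem}\label{lem:osc}
For each $t>0$ there are an invariant tensor $h_t$ and an invariant function $f_t$, supported in $\Ucal$, with the following property. If $u$ is an equivariant distribution with $Lu=0$ on $\Ucal$, then, as $t\to\infty$,
\[
-RQ_{h_t}u=f_tu-t^{-2}|d\psi|^{-2}\cos(t\psi)\,Bu+O_{L^2}(t^{-3}).
\]
If $n\geq3$, then $f_t=0$ and $h_t=\cos(t\psi)(\tau g-b^\flat)$.
\end{lem}

\begin{proof}
Let $w\in C_V$ be supported in $\Ucal$. Integration by parts gives $\|e^{it\psi}w\|_{H^{-k}}=O(t^{-k})$ for each $k$. Therefore
\[
(L+\Pi)\big(|d\psi|^{-2}\cos(t\psi)w\big)=t^2\cos(t\psi)w+O_{H^{-2}}(t^{-1}).
\]
Since $R:H^{-2}\to L^2$ is bounded,
\begin{equation}\label{eq:resolvent}
R(\cos(t\psi)w)=t^{-2}|d\psi|^{-2}\cos(t\psi)w+O_{L^2}(t^{-3}).
\end{equation}
If $n\geq3$, then $Q_{h_t}=\cos(t\psi)B$ because $b(d\psi,\cdot)=0$, and we apply \eqref{eq:resolvent} to $w=Bu$.

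Suppose $n=2$. The operator $Lf+fL$ has bilinear form
\[
\int\big(2f\ip{du}{dw}_g+(\Delta_gf-2\lambda f)\ip uw\big)\,d\nu_g.
\]
Take $f=f_t=\frac14\cos(t\psi)\tr_gb$. Define $h=h_t$ by $b_h=\cos(t\psi)b-2fg^{-1}$, which is trace-free, and $\lambda\tau_h=\Delta_gf-2\lambda f$. Then $Q_h+Lf+fL=\cos(t\psi)B$. Since $fLu=0$,
\[
-RQ_hu=-R(\cos(t\psi)Bu)+fu-R\Pi(fu).
\]
The last term is $O(t^{-k})$ for every $k$, and \eqref{eq:resolvent} applies again.
\end{proof}

\section{Quadratic relations are generically trivial}\label{sec:petri}

This section is devoted to the following statement.

\begin{thm}\label{thm:petri}
Suppose that the action is admissible. There is a residual set $\Rcal\subset\Mcal^G$ such that the following holds for all $g\in\Rcal$, all $\lambda>0$, all $V$ and all finite unions of orbits $O$. Let $u$ and $v$ be equivariant $V$-valued distributions such that $Lu$ and $Lv$ are multipoles on $O$. If $Q_h(u,v)=0$ for each invariant $h$ supported in $M\setminus O$, then
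\begin{equation}\label{eq:skew}
\ip{u(x)}{v(x')}+\ip{v(x)}{u(x')}=0\qquad\text{for all }x,x'\in M\setminus O.
\end{equation}
\end{thm}

The set $\Rcal$ comes from a dimension count. We say that a function $F(g,z)$ on an open subset of $\Mcal^G\times\R^r$ is $C^1$ if $F$, $\partial_zF$ and each directional derivative $\partial_hF$ are continuous.

\begin{lem}\label{lem:rank}
Let $\mathcal F$ be a set of $C^1$ functions on an open subset of $\Mcal^G\times\R^r$. For the generic $g$, at each common zero $(g,z)$ of $\mathcal F$, the linear forms $h\mapsto\partial_hF(g,z)$, $F\in\mathcal F$, span a space of dimension at most $r$.
\end{lem}

\begin{proof}
Near a common zero where the dimension exceeds $r$, we have $\det(\partial_{h_i}F_j)\neq0$ for some $F_0,\dots,F_r$ and $h_0,\dots,h_r$. Choose a neighborhood $\mathcal O\times Z$ on which this holds, with $\mathcal O$ closed and $Z$ compact. Countably many such neighborhoods cover all of these zeros.

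The set of $g\in\mathcal O$ for which the $F_j(g,\cdot)$ have a common zero in $Z$ is closed. Suppose it had an interior point $g$. The equations $F_j(g+\sum s_ih_i,z)=0$ would then define a $C^1$ manifold of dimension $r$ whose projection covers a neighborhood of $s=0$ in $\R^{r+1}$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:petri}]
\emph{Step 1: Finite-dimensional families.}
Fix countably many injective charts so that each $O$ misses the closure of the image $\Ucal$ of one of them. The operator $L+\Pi$ is invertible when the $e_i$ come from a basis of $\ker L$. Invertibility is an open condition, so we may take the $e_i$ from a fixed countable dense set. Each pair in the theorem then has the form
\begin{equation}\label{eq:family}
u=R\big(\zeta+\textstyle\sum s_ie_i\big),\qquad v=R\big(\zeta'+\sum s_i'e_i\big),
\end{equation}
where $\zeta$ and $\zeta'$ are multipoles.

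Fix $V$, $\Pi$, the chart, the number and order of the poles, and coordinate patches outside $\overline{\Ucal}$ for the poles. Countably many such choices suffice. Let $z\in\R^r$ list $\lambda$, the $s_i$ and $s'_i$, and the positions and coefficients of the poles. Then \eqref{eq:family} defines $u$ and $v$ as $C^1$ functions of $(g,z)$ on an open set, with values in a negative Sobolev space. By interior elliptic regularity, their restrictions are $C^1$ with values in $C^\infty(\Ucal)$. We have
\[
\partial_hu=-RQ_hu,\qquad\partial_hv=-RQ_hv.
\]

For operators $A_1,A_2$ in the chart, define a function on $U$ by
\[
\{A_1,A_2\}=\ip{A_1u}{A_2v}+\ip{A_1v}{A_2u}.
\]
For $p\geq0$, let $\mathcal F_p$ consist of the functions $\int_U\chi\{A_1,A_2\}\,dy$ of $(g,z)$, where $\chi\in C_c^\infty(U)$ and $\deg A_1+\deg A_2\leq p$. If $n\geq3$, let $\mathcal F'$ consist of the functions
\[
F_\sigma=\int\Big(\sigma(du,dv)-\frac{\lambda}{n-2}(\tr_g\sigma)\ip uv\Big),
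\]
where $\sigma$ is an invariant symmetric contravariant $2$-tensor density with compact support in $\Ucal$. Let $\Rcal$ be the residual set obtained by applying Lemma \ref{lem:rank} to all of these countably many families.

Now let $g\in\Rcal$ and let $u,v$ be as in the theorem. We will prove by induction that
\begin{equation}\tag{$*_p$}
\{A_1,A_2\}=0\quad\text{whenever}\quad\deg A_1+\deg A_2\leq p.
\end{equation}
Below, $\chi\in C_c^\infty(U)$ is arbitrary, $\psi$ is a nonzero linear function on $U$, and $1\leq i,j\leq r+1$. Note that $\cos(it\psi)\cos(jt\psi)$ tends weakly to $\delta_{ij}/2$ as $t\to\infty$.

\smallskip
\emph{Step 2: The cases $p=0$ and $p=1$.}
If $n=2$, then $h=\chi g$ in \eqref{eq:Q} gives $\ip uv=0$ on $\Ucal$. Suppose $n\geq3$. By hypothesis, $\mathcal F'$ vanishes at $(g,z)$. Take
\[
b=\chi\,\big(g^{-1}-|d\psi|^{-2}\nabla\psi\otimes\nabla\psi\big),\qquad\sigma_j=\cos(jt\psi)\,b\,d\nu_g.
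\]
In $\partial_{h_{it}}F_{\sigma_j}$, the variations of $u$ and $v$ are paired with $\cos(jt\psi)Bv$ and $\cos(jt\psi)Bu$. By Lemma \ref{lem:osc} they contribute $O(t^{-2})$. The remaining term comes from the variation of $\tr_g$. The contraction of $\tau g-b^\flat$ with $b$ equals $\chi^2(n-1)/(n-2)$, and so
\[
\lim_{t\to\infty}\partial_{h_{it}}F_{\sigma_j}=-\delta_{ij}\,\frac{\lambda(n-1)}{2(n-2)^2}\int\chi^2\ip uv\,d\nu_g.
\]
These matrices have size $r+1$ and rank at most $r$, so the integral vanishes. This proves $(*_0)$.

The bracket is symmetric, and for $a\in\fa$ and a constant vector field $X$ on $U$ it satisfies
\begin{equation}\label{eq:moves}
\{aA_1,A_2\}=\{A_1,a^{\mathsf T}A_2\},\qquad X\{A_1,A_2\}=\{XA_1,A_2\}+\{A_1,XA_2\}.
\end{equation}
Since $\fa_1$ is spanned by the identity and skew operators, $(*_1)$ follows.

\smallskip
\emph{Step 3: The inductive step.}
Let $p\geq2$ and assume $(*_{p-1})$. By \eqref{eq:moves} and polarization, it suffices to show that $\{1,X^ka\}=0$ for each constant $X$ and each $a\in\fa_{p-k}$. By \eqref{eq:filtration} and \eqref{eq:moves}, this bracket is a sum of brackets $\{B_0,A\}$ of the following kind. The operator $B_0$ is $X^2$, or lies in $X\fa_1$, or lies in $\fa_2$. The operator $A=X^la'$ has degree at most $p-2$.

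Because $m\geq2$, we can choose $\psi$ with $X\psi=0$. Then $A$ and its formal adjoint commute with multiplication by functions of $\psi$. The operator $B_0$ is induced by an invariant scalar operator whose second order coefficient tensor $b_0$ satisfies $b_0(d\psi,\cdot)=0$. Take $b=\chi b_0$ in \S\ref{sec:var}. Then $B+\chi B_0$ has degree at most one, and so $\{B,A\}=-\chi\{B_0,A\}$ by $(*_{p-1})$.

Choose a constant vector field $X'$ with $X'\psi=1$. The functions
\[
F_j=\int_U\chi\sin(jt\psi)\,\{X',A\}\,dy
\]
belong to $\mathcal F_{p-1}$, which vanishes at $(g,z)$. We compute $\partial_{h_{it}}F_j$ by Lemma \ref{lem:osc}. The terms $fu$ and $fv$, where $f=f_{it}$, change the bracket by $\{X'\circ f,A\}+\{X',A\circ f\}$. This is zero by $(*_{p-1})$. Let $\dot u$ and $\dot v$ be the remaining parts of the variations. They are $O_{L^2}(t^{-2})$. Integrate by parts to remove all derivatives from them. Only $X'$ differentiates $\sin(jt\psi)$, and so
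\[
\partial_{h_{it}}F_j=-jt\int_U\chi\cos(jt\psi)\big(\ip{\dot u}{Av}+\ip{\dot v}{Au}\big)\,dy+O(t^{-2}).
\]
Substituting the leading terms of $\dot u$ and $\dot v$ gives
\[
\lim_{t\to\infty}t\,\partial_{h_{it}}F_j=-\frac{\delta_{ij}}{2j}\int_U\chi^2|d\psi|^{-2}\{B_0,A\}\,dy.
\]
The rank bound again forces the integral to vanish. Hence $\{B_0,A\}=0$, and $(*_p)$ holds.

\smallskip
\emph{Step 4: Unique continuation.}
For $x,x'\in P\setminus O$ define $\Theta(x,x')\in\fa^*$ by
\[
\Theta(x,x')(a)=\ip{u(x)}{a\,v(x')}+\ip{v(x)}{a\,u(x')}.
\]
Fix $x'$ and consider a chart whose sheet lies in $P$. The points of $U$ that the section maps into $O$ form a closed discrete set, whose complement is connected. On that complement, \eqref{eq:system} shows that $\Theta=\Theta(\cdot,x')$ locally satisfies
\[
\big|\textstyle\sum g^{ij}\partial_i\partial_j\Theta\big|\leq C\,(|\nabla\Theta|+|\Theta|).
\]
By Aronszajn's theorem \cite{A}, a solution of such an inequality on a connected open set is zero if it vanishes to infinite order at one point. Since $N_0$ acts through $\fa$, vanishing on the section implies vanishing on the sheet. The sheets in $P$ form an open cover of the connected set $P$, in which $O$ is nowhere dense. So if $\Theta(\cdot,x')$ vanishes to infinite order at a point of one section, then it vanishes on $P\setminus O$.

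By Lemma \ref{lem:charts} we may assume that the sheets of the charts in Step 1 lie in $P$. If $x'$ lies on the section of our chart, then the derivatives of $\Theta(\cdot,x')(a)$ at $x'$ are the brackets $\{\partial^\beta,a\}(x')=0$. Hence $\Theta(\cdot,x')=0$. Since $\Theta(x,x')(a)=\Theta(x',x)(a^{\mathsf T})$, a second application gives $\Theta=0$ on $(P\setminus O)^2$.

Replacing $x'$ by $\gamma x'$ with $\gamma\in\Gamma$, we find that
\[
\ip{u(x)}{a\,v(x')}+\ip{v(x)}{a\,u(x')}=0
\]
for each $a$ in the algebra generated by $\fa$ and $\Gamma$. By admissibility and the Jacobson density theorem, the complexification of this algebra is $\bigoplus\End(W^H)$, where $W$ runs over the distinct constituents of $V\otimes\C$. So it contains the compression to $V^H$ of every $\gamma\in G$. Thus \eqref{eq:skew} holds at $(x,\gamma x')$ for all $\gamma\in G$. The left side of \eqref{eq:skew} is invariant under the diagonal action, and $G\cdot P$ is dense. The theorem follows.
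\end{proof}

\section{Generic irreducibility and transversality}\label{sec:trans}

Until Proposition \ref{prop:converse}, the action is admissible. Let $\lambda_j(g)$ be the $j$th positive eigenvalue, counted with multiplicity. Let $\mathcal O_j$ be the set of $g$ for which its eigenspace is irreducible.

\begin{proof}[Proof of part (1) of Theorems \ref{thm:torus} and \ref{thm:group}]
The set $\mathcal O_j$ is open, because spectral projections are equivariant and continuous in $g$. We show that it meets any given nonempty open set. The multiplicity of $\lambda_j$ is upper semicontinuous, so its minimum over that set is attained at some $g\in\Rcal$. Let $E$ be the eigenspace. By minimality, $\lambda_j$ does not split along $g+sh$ for small $s$. The derivatives of the eigenvalue branches are the eigenvalues of the form $Q_h$ on $E$ \cite[Ch.~VII]{K}, and so this form is scalar.

If $E$ were reducible, it would have an equivariant, symmetric, trace-free endomorphism $J\neq0$. Then $Q_h(u_E,Ju_E)=\tr(J\,Q_h|_E)=0$ for all $h$. Theorem \ref{thm:petri} gives $\ip{u_E(x)}{Ju_E(x')}=0$ for all $x,x'$. The values of $u_E$ span $E$, so $J=0$, a contradiction.
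\end{proof}

Let $V$ be irreducible, let $g\in\Rcal\cap\mathcal O_j$, and let $u\neq0$ be an eigenmap with eigenvalue $\lambda=\lambda_j(g)$. For $g'$ near $g$, let $u_{g'}$ be the spectral projection of $u$ associated to $\lambda_j(g')$. Let $\dot u_h$ be its derivative at $g$ in the direction $h$.

\begin{lem}\label{lem:flex}
Let $\zeta$ be a multipole on $O$ that annihilates $\rho\,C_V$ for some defining function $\rho$. If $\zeta$ annihilates $D\cdot u$ and each $\dot u_h$, then $\zeta=0$.
\end{lem}

\begin{proof}
Since $\zeta$ annihilates $\ker L=D\cdot u$, there is an equivariant distribution $v$, orthogonal to $u$, with $Lv=\zeta$. Differentiating the eigenvalue equation gives $L\dot u_h=\dot\lambda u-Q_hu$. Hence
\[
0=\zeta(\dot u_h)=-Q_h(u,v),
\]
and \eqref{eq:skew} holds. Choose points $x'_i\notin O$ so that the $u(x'_i)$ form a basis of $V$. Then \eqref{eq:skew} shows that $v=Ju$ on $M\setminus O$ for a linear map $J$. This map is unique, and hence it lies in $D$. The distribution $w=v-Ju$ is supported in $O$, and $\rho Lw=\rho\zeta=0$. By Lemma \ref{lem:support} we have $w=0$, and so $\zeta=Lw=0$.
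\end{proof}

Let $Y$ be a manifold. A \emph{reduced jet map} is a family of surjective linear maps $\ell_y:C_V\to\R^q$, $y\in Y$, with two properties. First,
\[
\ell_y(u)=\textstyle\sum_i\Lambda_i(y)\,j^ku(x_i(y)),
\]
where the finitely many points $x_i(y)$ and linear maps $\Lambda_i(y)$ are smooth in $y$. Second, $\ell_y$ annihilates $\rho_yC_V$ for some defining function $\rho_y$ of $\bigcup_iG\cdot x_i(y)$. The second property is automatic if $k\leq1$. Its role is to discard the derivatives that the eigenvalue equation determines. The points $x_i(y)$ may lie on orbits of any type.

\begin{thm}\label{thm:jet}
Let $V$ be irreducible, let $\ell$ be a reduced jet map, and let $Z$ be a submanifold of $Y\times\R^q$. For the generic $g$ and each $\lambda>0$ for which the space of $V$-valued eigenmaps is nonzero, the map $y\mapsto(y,\ell_yu)$ is transverse to $Z$ for a residual set of $u$ in that space.
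\end{thm}

\begin{proof}
Consider the open subset of $\mathcal O_j$ on which the eigenspace of $\lambda_j$ is isomorphic to $V$. Over it, the pairs $(g,u)$, where $u$ is an eigenmap for $\lambda_j(g)$, form a vector bundle of finite rank. Let $Z_0\subset Z$ be compact. Transversality along $Z_0$ is an open condition on $(g,u)$. We claim that it is dense.

Let $g\in\Rcal$ and $u\neq0$, and let $Y_0$ be the projection of $Z_0$ to $Y$. By Lemma \ref{lem:flex}, for each $y$ the space $\R^q$ is spanned by $\ell_y(D\cdot u)$ and the vectors $\ell_y(\dot u_h)$. By compactness, finitely many tensors $h_i$ suffice for all $y\in Y_0$. Thus
\[
(y,s,c)\longmapsto\big(y,\ \ell_y(c\,u_{g+\sum s_ih_i})\big),\qquad c\in D,
\]
is a submersion near $Y_0\times\{0\}\times\{1\}$. By Sard's theorem, almost every $(s,c)$ near $(0,1)$ gives transversality along $Z_0$. This proves the claim.

Exhaust $Z$ by countably many compact sets. The transverse pairs then form a residual subset of the bundle. By the Kuratowski--Ulam theorem, this subset is residual in the fiber over the generic $g$. Finally, intersect over $j$.
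\end{proof}

Because its conclusion is residual in both $g$ and $u$, Theorem \ref{thm:jet} applies to countably many triples $(V,\ell,Z)$ at once. Its hypothesis on the action is optimal.

\begin{prop}\label{prop:converse}
Suppose that the eigenspaces of the generic invariant metric are irreducible and that the conclusion of Theorem \ref{thm:jet} holds. Then the action is admissible.
\end{prop}

\begin{proof}
Suppose not. The spaces $W^H$ are semisimple under $\Gamma$ and $\mathfrak U_2$, so some intertwiner between them is not induced by a $G$-map. Taking real and imaginary parts, we obtain real irreducible representations $V,V'$ and a linear map $c:V^H\to V'^H$ that commutes with $\Gamma$ and $\mathfrak U_2$ but is not induced by a $G$-map.

Every such intertwiner acts on eigenmaps. Indeed, by Lemma \ref{lem:charts}, the formula $(cu)(\gamma x)=\gamma\,c\,u(x)$, $x\in P$, defines a bounded equivariant map on $M^*$. By \eqref{eq:system} it solves the eigenvalue equation there. The closed set $M\setminus M^*$ has capacity zero, so it is removable for bounded solutions \cite{Se}.

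Let $g$ have irreducible eigenspaces. Eigenmaps span a dense subspace of $C_V$, so $cu\neq0$ for one of them. Hence $V\cong V'$, and the algebra of intertwiners of $V^H$ has dimension greater than $\dim D$. It maps each eigenmap $u\neq0$ into $D\cdot u$, so some nonzero intertwiner annihilates $u$. Thus $u(P)$ lies in a proper subspace of $V^H$.

Take $r=\dim V^H$ points $x_i\in P$ on distinct principal orbits. Then $\ell(u)=(u(x_1),\dots,u(x_r))\in(V^H)^r$ is a reduced jet map with $Y$ a point. Transversality to the manifolds of matrices of rank $0,\dots,r-1$ would make $\ell(u)$ a basis of $V^H$. This is a contradiction.
\end{proof}

\section{Nodal sets}\label{sec:nodal}

We first recall general position \cite{B,F}. Let $K$ be the isotropy group of a point. Identify a slice there with a ball in the slice representation $S=S^K\oplus S'$, with coordinates $(y,w)$. Let $F_1,\dots,F_q$ be a minimal set of homogeneous generators of the module of $K$-equivariant polynomial maps $S'\to V$ over the invariant polynomials. By a lemma of Malgrange (see \cite{B}), each $u\in C_V$ can be written on the slice as
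\[
u(y,w)=\textstyle\sum_ic_i(y,w)F_i(w)
\]
with smooth invariant functions $c_i$. The map $u$ is \emph{in general position with respect to $0$} at $(y,0)$ if $(y,w)\mapsto(y,w,c(y,w))$ is transverse there to the minimal Whitney stratification of
\[
\Sigma=\{(y,w,s)\in S\times\R^q:\textstyle\sum s_iF_i(w)=0\}.
\]
The condition does not depend on the choices made, and the maps that satisfy it everywhere are open and dense in $C_V$ \cite{B}. On a free orbit it is ordinary transversality to $0$.

Let $Y$ be the part of the slice in $S^K$, and let $\mu=\min\deg F_i$. This is the least order of vanishing of an element of $C_V$ at any point of $Y$. Let $\Pcal$ be the space of equivariant polynomial maps $S'\to V$ that are homogeneous of degree $\mu$. The \emph{leading coefficient} of $u$ is the map $p_u:Y\to\Pcal$ that sends $y$ to the Taylor term of degree $\mu$ of $u(y,\cdot)$. Fix countably many slices so that the sets $G\cdot Y$ cover $M$.

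\begin{prop}\label{prop:gp}
Suppose that the action is admissible. For the generic $g$, each nonconstant eigenmap $u$ with values in an irreducible representation is in general position with respect to $0$. Moreover, $0$ is a regular value of $p_u$ on each of the chosen slices.
\end{prop}

\begin{proof}
Put $\ell_y(u)=c(y,0)$. By minimality, the $F_i$ form a basis of the equivariant polynomial maps modulo sums of multiples of invariants of positive degree. The vector $\ell_y(u)$ is the class of a Taylor polynomial of $u(y,\cdot)$ in this quotient. So $\ell_y$ is well defined and depends on a finite jet. It is surjective, and it annihilates $\rho\,C_V$ for each invariant function $\rho$ that vanishes at $(y,0)$. Thus $\ell$ is a reduced jet map.

Intersect each stratum of $\Sigma$ with $\{w=0\}$, and split this semialgebraic set into finitely many submanifolds $Z$. Add to the list the subspace $\{s_i=0\text{ whenever }\deg F_i=\mu\}$. Apply Theorem \ref{thm:jet} to all of these, for all $V$ and all chosen slices. In each nonzero space of eigenmaps we obtain some $u\neq0$ for which the graph of $y\mapsto\ell_yu$ is transverse to every $Z$.

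The added subspace shows that $0$ is a regular value of $p_u$. For the other $Z$, the tangent spaces of $Z$ and of the graph span $S^K\oplus0\oplus\R^q$ at each intersection point. The $w$-derivatives of $(y,w,c(y,w))$ span a complement. Hence $u$ is in general position. Both properties pass to the nonzero elements of $D\cdot u$.
\end{proof}

\begin{proof}[Proof of parts (2) and (3) of Theorem \ref{thm:group}]
Apply Proposition \ref{prop:gp} to $u=u_E$. If $p_u(y)\neq0$, then $u$ vanishes to order $\mu$ at $(y,0)$. If $p_u(y)=0$, then $dp_u(y)\neq0$ supplies a nonzero Taylor term of degree $\mu+1$. This proves (2).

For (3), let $V$ be irreducible with principal isotropy group $K$. Let $V'=\{a\in V\setminus\{0\}:G_a=K\}$, an open subset of $V^K$. For $x\in M^\circ/K$ and $a\in V'$, let $\ell_{(x,a)}(u)$ be the $1$-jet at $x$ of the function $\ip ua$ on $M^\circ/K$, written in a coordinate patch.

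This map is surjective. Indeed, at a point of $M^\circ$ the value of $u$ and its derivatives along a slice are arbitrary. The derivative of $\ip ua$ along $\xi\in\fg$ is $-\ip u{\xi a}$. Finally, $\xi\mapsto\xi a$ embeds $\fg/\mathfrak k$ in $a^\perp$.

Apply Theorem \ref{thm:jet} to the jets with zero differential and to the zero jet, using countably many patches. For the resulting eigenmap $u$, Sard's theorem shows that for almost every $a\in V'$ the function $\ip ua$ is Morse on $M^\circ/K$ and has zero as a regular value. The exceptional set is $G$-invariant, and $G\times V'\to V$ is a submersion onto a set of full measure. So (3) holds for almost every $a\in V\cong E$.
\end{proof}

\begin{proof}[Proof of parts (2) and (3) of Theorem \ref{thm:torus}]
Any two nonzero functions in an irreducible eigenspace differ by a translation in $\T$ and a scalar. So (3) follows from Theorem \ref{thm:group}, and so does (2) when $\alpha=0$.

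Let $\alpha\neq0$, and write $\phi=\Re u$ with $u$ a complex eigenfunction of weight $\alpha$. Isotropy groups act trivially on the tangent spaces of orbits, so $\mu=\mu_\alpha(x)$ at $x=(y,0)$. If $p_u(y)=0$, then $dp_u(y)$ maps onto the complex vector space $\Pcal$. Its image therefore contains a polynomial with nonzero real part, and $\phi$ vanishes to order $\mu+1$. If $p_u(y)\neq0$, then $\Re u$ or $\Im u$ vanishes to order $\mu$. Since $\Im u$ is the derivative of $\phi$ along a vector field generated by the action, $\phi$ vanishes to order at most $\mu+1$.
\end{proof}

\begin{remk}\label{rem:sharp}
Neither the bound on $\dim M/G$ nor admissibility can be dropped.

(a) Let $\T$ act effectively but not freely, with $n=d+1$. Then $M/\T$ is an interval. Fix any invariant metric. In coordinates along normal geodesics, an eigenfunction of weight $\alpha\neq0$ is $f(r)e^{i\alpha\cdot\theta}$, where $f$ solves a real second order equation. A principal orbit bounds, so Green's formula gives $\Im(\bar ff')=0$, and we may take $f$ real. By orthogonality, some such $f$ changes sign. Then $f(r)\cos(\alpha\cdot\theta)$ has a zero of order two in $M^\circ$, where $\mu_\alpha=0$.

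(b) Let $G=SU(3)$ act on $S^2\times SU(3)/SO(3)$, and let $V=\operatorname{Sym}^2\C^3$. Here $V^H\cong\C$, $P\cong S^2$, $\Gamma=H$, and $\mathfrak U_2$ acts by real scalars. Suppose that $g$ has irreducible eigenspaces. By the proof of Proposition \ref{prop:converse}, each eigenmap is, on $P$, a constant times a real function. By orthogonality, one of them has a zero. It is not transverse to $0\in V^H$ there, so it is not in general position.
\end{remk}

\section{Circle actions and nodal domains}\label{sec:circle}

As in \cite{JZ1,CJLS}, one transverse zero of a complex eigenfunction determines the nodal count. The following version allows arbitrary singularities elsewhere.

\begin{lem}\label{lem:two}
Let $u:M\to\C$ be smooth and of nonzero weight for a circle action. Suppose that on some connected, dense, open set, $0$ is a regular value of $u$ and is attained. Then $\Re u$ has exactly two nodal domains.
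\end{lem}

\begin{proof}
Removing a submanifold of codimension two does not disconnect the given open set. So $\Omega=\{u\neq0\}$ has a dense connected subset and is connected. The action makes $u/|u|:\Omega\to S^1$ a fiber bundle. A small loop around a transverse zero has degree $\pm1$, so $\pi_1(\Omega)\to\pi_1(S^1)$ is onto and the fiber is connected. The sets $\{\pm\Re u>0\}$ are the preimages of two open arcs, and so they are connected.
\end{proof}

For a torus action, let $M'$ be the open set of points $x$ whose isotropy group is finite and contains no reflection of $T_xM$.

\begin{thm}\label{thm:domains}
In the setting of Theorem \ref{thm:torus}, let $\kappa\in\Z^d$ and $x_0\in M^\circ$. Suppose that the loop $t\mapsto(t\kappa)\cdot x_0$, $0\leq t\leq2\pi$, is null-homologous in $M'$. Then there exists $C$ so that, for the generic $g$, each eigenfunction of weight $\alpha$ with $|\alpha\cdot\kappa|>C$ has exactly two nodal domains. If $M'=M^\circ$, then $C=0$ works.
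\end{thm}

\begin{proof}
The strata of $M'\setminus M^\circ$ have codimension at least two. Along a stratum of codimension two, the isotropy group acts on the normal plane faithfully by rotations, so nearby points off the stratum lie in $M^\circ$. Extend the loop to a smooth map from a compact oriented surface to $M'$, transverse to the strata. It leaves $M^\circ$ only at finitely many points $x_1,\dots,x_k$, on strata of codimension two. Let $q_i$ be the order of the isotropy group of $x_i$, and put $C=\sum(q_i-1)$. Polynomial interpolation on a free orbit in the normal plane shows that $\mu_\alpha(x_i)\leq q_i-1$ for all $\alpha$.

Let $g$ be as in Proposition \ref{prop:gp}, and let $u$ be a complex eigenfunction of weight $\alpha\neq0$. Then $0$ is a regular value of $u$ on $M^\circ$. By Lemma \ref{lem:two}, it suffices to show that $|\alpha\cdot\kappa|\leq C$ if $u$ has no zero in $M^\circ$.

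In that case the winding number $\alpha\cdot\kappa$ of $u$ along the loop is a signed sum of its winding numbers along small meridians at the $x_i$. Since $0$ is a regular value of $p_u$, we may slide each meridian along its stratum to a point $y$ with $p_u(y)\neq0$. Let $\mu=\mu_\alpha(x_i)$. As $r\to0$, the function $r^{-\mu}u(y,re^{it})$ converges smoothly to a nonzero trigonometric polynomial of degree at most $\mu$. The real or the imaginary part of this limit is nonzero, and has at most $2\mu$ zeros counted with multiplicity. The same part of $u$ then has at most $2\mu$ zeros on a small meridian. So the winding number has absolute value at most $\mu\leq q_i-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The circle preserves orientation, so $M'=M\setminus F$. If (1) holds, then Theorem \ref{thm:domains}, with $\kappa$ the order of the orbit, gives (2) and the final assertion.

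Suppose that (1) fails. Then each component of $F$ has codimension two, and its normal bundle is a Hermitian line bundle on which the circle acts by scalars. Since $H_1(M',\Z)$ is finitely generated, some integral cohomology class takes a value $q>0$ on a free orbit. Represent $2\pi$ times this class by an invariant closed form $\eta$ that, near $F$, is pulled back from the unit normal bundle. Then $\eta=d\arg\omega$ for a map $\omega:M'\to S^1$ of weight $q$.

Choose an invariant metric for which the orbits in $M'$ are orthogonal to $\ker\eta$. Near $F$ the smooth metric $g_F+dr^2+r^2(\eta/q)^2$ has this property, and the property is preserved by invariant partitions of unity. Let $k\geq2$. On $M'$, a function of weight $kq$ has the form $u=f\omega^k$ with $f$ invariant, and
\[
|du|^2=|df|^2+k^2|\eta|^2|f|^2.
\]
Let $u$ be a lowest eigenfunction of this weight. Then $|f|\omega^k$ also minimizes the Rayleigh quotient, and the strong maximum principle gives $|f|>0$ on $M'$. It follows that $u$ is unique up to a complex scalar and that we may take $f>0$.

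Near a point of $F$, choose a normal coordinate $z$ with $\omega=(z/|z|)^q$. The lowest Taylor term of $u$ there is a harmonic polynomial $z^{kq}p$, where $p\geq0$ is homogeneous and nonzero. It is not orthogonal on the unit sphere to the harmonic polynomial $z^{kq}$, so $p$ is constant. Hence $|u|\geq c\,r^{kq}$ near $F$ for some $c>0$.

For each nearby invariant metric there is an eigenfunction $u'$ of weight $kq$ that is $C^\infty$ close to $u$. Since $u'-u$ vanishes to order at least $kq$ on $F$, we have $|u'/u-1|<1$ on $M'$. So $u'$ has a continuous $k$th root on $M'$, of weight $q$. The root takes values in each of the $2k$ sectors of $\{\Re z^k\neq0\}$, and so $\Re u'$ has at least $2k$ nodal domains. This holds on a nonempty open set of metrics for each $k$, so (2) fails.
\end{proof}

For nonabelian groups no topological hypothesis is needed.

\begin{coro}
Let a compact connected nonabelian Lie group act on $M$ with a free orbit and $\dim M/G\geq2$. For the generic invariant metric, $L^2(M)$ has an orthonormal basis of eigenfunctions in which those with exactly two nodal domains have density one.
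\end{coro}

\begin{proof}
Choose a nontrivial homomorphism $S^1\to G$ that factors through $SU(2)$, and hence is null-homotopic. Split each irreducible $V$ orthogonally into lines fixed by this circle and planes of nonzero weight. By Theorem \ref{thm:jet}, each eigenspace with positive eigenvalue comes from an eigenmap $u$ whose components in these planes have $0$ as a regular value on $M^\circ$.

Such a component has nonzero winding number along a loop that is contractible in a free $G$-orbit, and so it vanishes somewhere on that orbit. By Lemma \ref{lem:two}, its real and imaginary parts each have exactly two nodal domains. The real components of $u$ are orthogonal by Schur's lemma. Those in the fixed lines are invariant under the circle, and so they have density zero \cite{BH,D}.
\end{proof}

\begin{thebibliography}{ADLT}

\bibitem[ADLT]{ADLT} A. Agrachev, N. Da Ponte, A. Lerario and M. Testa, \emph{Flexibility of Laplace--Beltrami eigenfunctions under metric variation}, arXiv:2611.03568.

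\bibitem[A]{A} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957).

\bibitem[B]{B} E. Bierstone, \emph{General position of equivariant maps}, Trans. Amer. Math. Soc. 234 (1977), 447--466.

\bibitem[Br]{Br} G. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[BM]{BM} G. Brito and M. Marrocos, \emph{On the generic simplicity of the spectrum for connection Laplacian and $G$-simplicity on principal bundles}, arXiv:2602.12884.

\bibitem[BH]{BH} J. Br\"uning and E. Heintze, \emph{Representations of compact Lie groups and elliptic operators}, Invent. Math. 50 (1979).

\bibitem[CJLS]{CJLS} D. Cianci, C. Judge, S. Lin and C. Sutton, \emph{Spectral multiplicity and nodal sets for generic torus-invariant metrics}, arXiv:2207.14405.

\bibitem[DW]{DW} A. Doan and T. Walpuski, \emph{Equivariant Brill--Noether theory for elliptic operators and super-rigidity of $J$-holomorphic maps}, arXiv:2006.01352.

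\bibitem[D]{D} H. Donnelly, \emph{$G$-spaces, the asymptotic splitting of $L^2(M)$ into irreducibles}, Math. Ann. 237 (1978).

\bibitem[F]{F} M. Field, \emph{Transversality in $G$-manifolds}, Trans. Amer. Math. Soc. 231 (1977), 429--450.

\bibitem[H]{H} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem[JZ1]{JZ1} J. Jung and S. Zelditch, \emph{Boundedness of the number of nodal domains for eigenfunctions of generic Kaluza--Klein $3$-folds}, arXiv:1806.04712.

\bibitem[JZ2]{JZ2} J. Jung and S. Zelditch, \emph{$2$-nodal domain theorems for higher dimensional circle bundles}, arXiv:2207.13498.

\bibitem[K]{K} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1976.

\bibitem[MG]{MG} M. Marrocos and J. Gomes, \emph{Generic spectrum of warped products and $G$-manifolds}, arXiv:1804.02726.

\bibitem[MS]{MS} E. Morozov and E. Shelukhin, \emph{Generic equivariant simplicity of the spectrum of Laplace-type operators with finite symmetry}, arXiv:2611.15832.

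\bibitem[PR]{PR} D. Petrecca and M. R\"oser, \emph{Irreducibility of the Laplacian eigenspaces of some homogeneous spaces}, arXiv:1707.01403.

\bibitem[S]{S} D. Schueth, \emph{Generic irreducibility of Laplace eigenspaces on certain compact Lie groups}, arXiv:1602.04602.

\bibitem[Se]{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964).

\bibitem[U]{U} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976).

\bibitem[W]{W} C. Wendl, \emph{Transversality and super-rigidity for multiply covered holomorphic curves}, Ann. of Math. 198 (2023).

\bibitem[Z]{Z} S. Zelditch, \emph{On the generic spectrum of a Riemannian cover}, Ann. Inst. Fourier 40 (1990).

\end{thebibliography}

\end{document}
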